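# A short proof that the Foreman–Weiss functor does not preserve the loosely Bernoulli property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerber and Kunde showed, by three separate constructions, that neither the Foreman–Weiss functor nor its inverse preserves the loosely Bernoulli property. We obtain all three examples from one recursion. A single counting argument replaces the inductive lower bounds on $\bar f$. The examples work for all circular coefficients $(l_n)$ at once.

## 1. Introduction

Foreman and Weiss [FW2] constructed a functor $\mathcal F$ from odometer-based systems to circular systems. It depends on a sequence of integers $l_n\ge2$ with $\sum 1/l_n<\infty$. Thouvenot asked whether $\mathcal F$ preserves the loosely Bernoulli (LB) property of Feldman [Fe] and Katok [Ka]. We prove the following.

**Theorem.** *There are a sequence $(k_n)$ and odometer-based systems $\mathbb K,\mathbb M,\mathbb E$ on finite alphabets, with coefficients $(k_n)$ and uniform, uniquely readable construction sequences, such that for every sequence of integers $l_n\ge 2$ with $\sum1/l_n<\infty$:*

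1. *$\mathbb K$ has zero entropy and is LB, but $\mathcal F(\mathbb K)$ is not LB;*
2. *$\mathbb M$ has zero entropy and is not LB, but $\mathcal F(\mathbb M)$ is LB;*
3. *$\mathbb E$ has positive entropy and is LB, but $\mathcal F(\mathbb E)$ is not LB.*

**Previous work.** Gerber and Kunde [GK] proved each of the three statements for a suitably chosen, rapidly growing sequence $(l_n)$. I know of no other proof. For (1) and (2), they alternate a "Feldman mechanism" with a "shifting" or a "cycling" mechanism. Following [Fe, ORW], they carry lower bounds on the $\bar f$-distance between all long substrings of blocks through every stage, and these bounds must lose almost nothing at each step. Statement (3) has a separate probabilistic proof based on Rothstein's method [Ro].

We keep their combinatorial idea, including the use of types and grouped blocks. The idea is visible in two pairs of strings:
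$$
\begin{array}{lll}
\text{sliding:}&(01)(23)(45)\cdots&(12)(34)(56)\cdots\\
\text{rotating:}&(01)(23)(45)\cdots&(10)(32)(54)\cdots
\end{array}
$$
The first pair matches well and the second does not. If each bracket is repeated many times, as happens under $\mathcal F$, the situation is reversed.

**What is new.**

* There is no inductive lower bound on $\bar f$. We fix one match between two long words and sort its pairs by the first level at which they disagree. The bounds for different levels are added, so crude estimates suffice. This one argument (Section 5) proves all three non-LB assertions.
* One explicit recursion, without marker blocks, defines both $\mathbb K$ and $\mathbb M$. The system $\mathbb E$ is an extension of $\mathbb K$, so Rothstein's probabilistic argument is not needed.
* The statement is stronger: the examples do not depend on $(l_n)$, and no growth condition is imposed on it.

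Sorting matched pairs by scale has been used for other systems, for instance by Kanigowski and de la Rue [KR]. Apart from the definitions, the proof below uses only textbook facts about entropy.

## 2. Preliminaries

Write $[n]=\{0,\dots,n-1\}$. Products of strings denote concatenation.

### The $\bar f$ metric

A *match* between strings $x,y$ is an increasing, symbol-preserving bijection from a set of positions of $x$ to a set of positions of $y$. We view it as a set of pairs, and call the image of a position its *partner*. For $|x|=|y|$, let $\bar f(x,y)$ be the least proportion of $x$ that a match leaves unmatched.

This is a metric. The distance between two concatenations is at most the length-weighted average of the distances between corresponding pieces. If deleting a proportion $\eta$ from each of two strings leaves strings at distance $\delta$, then the original distance is at most $\delta+\eta$.

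For probability measures on strings of a given length, $\bar f$ denotes the least expected distance over all couplings. A stationary process $(x_i)_{i\in\mathbb Z}$ is *LB* if for every $\varepsilon>0$ there are $L$ and a probability measure $\nu$ on strings of length $L$ such that
$$
\mathbf E\,\bar f\big(\operatorname{Law}(x_1\cdots x_L\mid x_i,\ i\le0),\ \nu\big)<\varepsilon. \tag{2.1}
$$
This is Feldman's definition in averaged form. (Markov's inequality passes from averages to "most pasts". Convexity and martingale convergence pass between finite and infinite pasts.) A symbolic system is LB exactly when its coordinate process is [Fe, ORW].

### The systems

An *odometer-based construction sequence* consists of a finite alphabet $W_0$ and sets $W_{n+1}\subseteq (W_n)^{k_n}$. The elements of $W_n$ are called *$n$-words* and have length $h_n=k_0\cdots k_{n-1}$. We always require two properties.

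* *Unique readability:* an $n$-word occurs in a concatenation of two $n$-words only as its first or second half.
* *Uniformity:* all $n$-words occur equally often in every $(n+1)$-word.

Put $q_0=1$ and $q_{n+1}=k_nl_nq_n^2$. The *circular $n$-words* $c(w)$, $w\in W_n$, have length $q_n$. They are defined by $c(w)=w$ on $W_0$ and
$$
c(w_0\cdots w_{k_n-1})=\prod_{i<q_n}\ \prod_{a<k_n}\mathsf b^{\,q_n-\beta_i}\,c(w_a)^{l_n-1}\,\mathsf e^{\,\beta_i}.
$$
Here $\mathsf b,\mathsf e$ are two extra symbols, called *spacers*. The exponents $\beta_i\in[q_n]$ do not depend on the word, and their values will not matter. We call the displayed spacers *new*. They fill a proportion $1/l_n$ of the word.

The $n$-words generate the odometer-based system, and the circular $n$-words generate its image under $\mathcal F$. In either system, a $T$-word with $T>n$ consists of $n$-words, all equally frequent, and spacers of total proportion at most $\sigma_n=\sum_{i\ge n}1/l_i$. Hence the frequency of any string in a $T$-word converges as $T\to\infty$, uniformly in the word. These limits define the ergodic invariant measure of the system (see [FW1, §3.3]). In the odometer-based case it is the only invariant measure.

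Part (b) of the next lemma is a version of a criterion of Rothstein [Ro].

**Lemma 1.**

(a) *An odometer-based system has entropy $\lim_n h_n^{-1}\log|W_n|$. Its circular image has entropy zero.*

(b) *A zero-entropy system of either kind is LB if and only if the $\bar f$-diameters of its sets of $n$-words have lower limit $0$.*

*Proof.* (a) The odometer-based system has at least $|W_n|$ strings of length $h_n$, and at most $h_n|W_n|^{r+1}$ strings of length $rh_n$. This gives its topological entropy, and the variational principle applies.

In the circular system, with probability tending to $1$, the string $x_1\cdots x_{q_n}$ is a substring of a power of a circular $n$-word. There are at most $q_n|W_n|$ such strings. Since $\log|W_n|\le h_n\log|W_0|$ and $q_n\ge2^nh_n$, the entropy of $x_1\cdots x_{q_n}$ is $o(q_n)$.

(b) In zero entropy the past determines the future. So (2.1) holds for some $\nu$ exactly when $\mathbf E\bar f(x_1\cdots x_L,u)<\varepsilon$ for some string $u$ of length $L$.

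Suppose this holds, and let $w$ be a $T$-word with $T$ large. The windows of length $L$ in $w$ have average distance less than $\varepsilon$ from $u$. The same is then true of the windows starting in some residue class modulo $L$, and these tile all but at most $2L$ symbols of $w$. Thus every $T$-word $w$ is within $\varepsilon+2L/|w|$ of the same prefix of $uuu\cdots$.

Conversely, suppose the $n$-words have diameter $\delta$. Let $u=w^r$ for an $n$-word $w$, and let $L=|u|$. Given a window of length $L$ in a $T$-word, match its complete $n$-words in order with the copies of $w$. Averaging over windows and letting $T\to\infty$ gives $\mathbf E\bar f(x_1\cdots x_L,u)\le\delta+2/r+\sigma_n$. ∎

### Feldman patterns

Let $N\ge2$ and let $m$ be a multiple of $N^R$. For $r\in[R]$ and $i\in[m]$, let
$$\varphi_r(i)=\lfloor i/N^r\rfloor \bmod N$$
be the $r$-th digit of $i$ in base $N$. Each *pattern* $\varphi_r$ takes all values in $[N]$ equally often. The following observation is essentially Feldman's [Fe].

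**Lemma 2.** *If $r\neq r'$ and $z\ge1$, a match between $\prod_{i<m}\varphi_r(i)^z$ and $\prod_{i<m}\varphi_{r'}(i)^z$ has at most $2mz/N$ pairs.*

*Proof.* Say $r>r'$. The first string consists of $m/N^r$ constant runs. The partners of different runs lie in disjoint intervals of the second string. By periodicity, an interval $J$ of the second string contains at most $|J|/N+zN^{r'}$ copies of any one symbol. Summing over the runs gives at most $mz/N+mzN^{r'-r}\le 2mz/N$. ∎

## 3. The construction

Put $\kappa_s=2^{s+6}$. Divide the levels $n=0,1,2,\dots$ into consecutive intervals $I_0,I_1,\dots$, called *epochs*, with $|I_s|=\kappa_s^2+1$. Let $n_s=\min I_s$. For $n\in I_s$ set
$$
K_n=\kappa_s,\qquad D_n=2^{n+6},\qquad
N_n=\begin{cases}\kappa_{s-1}&\text{if } n=n_s \text{ and } s\ge1,\\ 2^{n+6}&\text{otherwise.}\end{cases}
$$
The step $n\to n+1$ is *ordinary* if it stays in one epoch, and then $K_{n+1}=K_n$. Otherwise it is a *switch*, and then $N_{n+1}=K_n$.

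The $n$-words $w_n(j,g,d)$ are indexed by a *colour* $j\in[N_n]$, a *type* $g\in[K_n]$, and an index $d\in[D_n]$. The $0$-words are distinct letters. The *$n$-sentence* of colour $j$ and type $g$ is
$$
S_n(j,g)=\prod_{d<D_n}w_n(j,g,d).
$$

To pass to level $n+1$, write $K=K_n$. Let $\Lambda_n$ be the set of *labels*, consisting of all pairs in $[N_{n+1}]\times[(D_{n+1}+1)K]$ and all triples in $[N_{n+1}]\times[K_{n+1}]\times[D_{n+1}]$. Let $m_n$ be any positive multiple of $N_n^{|\Lambda_n|}$; it will be specified in Section 6. Assign distinct patterns $\varphi_\lambda:[m_n]\to[N_n]$ to the labels. The *$n$-segment* of label $\lambda$ and type $t\in[K]$ is
$$
P_n(\lambda,t)=\prod_{i<m_n}S_n(\varphi_\lambda(i),t). \tag{3.1}
$$
Define
$$
w_{n+1}(j,g,d)=P_n(\lambda_0,0)\,P_n(\lambda_1,1)\cdots P_n(\lambda_{K-1},K-1), \tag{3.2}
$$
where the labels are
$$
\begin{array}{ll}
\lambda_t=\big(j,\ dK+(t\oplus g)\big)&\text{at an ordinary step,}\\[2pt]
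\lambda_0=(j,g,d),\quad \lambda_t=\big(0,\ dK+(t\oplus j)\big)\ \ (t\ge1)&\text{at a switch.}
\end{array} \tag{3.3}
$$
The two systems differ only in the meaning of $\oplus$:
$$
t\oplus g=t+g\ \text{ for }\mathbb K\ \text{(sliding)},\qquad
t\oplus g=(t+g)\bmod K\ \text{ for }\mathbb M\ \text{(rotating)}.
$$
Thus at a switch the new colour takes over the role of the type, and the new type affects only the first segment. Both systems have $k_n=K_nm_nD_n$.

The required properties follow by induction on $n$.

* **Distinctness.** The word (3.2) determines $\lambda_0$, which determines $(j,g,d)$.
* **Uniformity.** The word (3.2) has one segment of each type, so it contains each $n$-word $m_n/N_n$ times.
* **Unique readability.** By unique readability at level $n$, an occurrence of an $(n+1)$-word in a concatenation of two others is aligned with their $n$-words. The types of the $n$-words never decrease within an $(n+1)$-word, but they drop from $K-1$ to $0$ at the junction. So the occurrence cannot cross the junction.

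Since $|W_{n+1}|\le|\Lambda_n|\le m_n\le h_{n+1}$, both systems have zero entropy by Lemma 1(a).

Define *circular sentences* as $\prod_d c(w_n(j,g,d))^{l_n-1}$, and build *circular segments* $P^c_n(\lambda,t)$ from them by (3.1). Deleting the new spacers from the circular image of (3.2) leaves
$$
\big(P^c_n(\lambda_0,0)\cdots P^c_n(\lambda_{K-1},K-1)\big)^{q_n}. \tag{3.4}
$$

## 4. Closeness

**Proposition 3.** *$\mathbb K$ and $\mathcal F(\mathbb M)$ are LB.*

*Proof.* In either system, let $\Delta_n$ be the largest distance between two $n$-sentences, and let $\delta_n$ be the largest distance between two $n$-sentences of the same colour. By (3.1), two $n$-segments with the same label are within $\delta_n$, whatever their types. Hence:

$(*)$ *Two concatenations of $n$-segments whose label sequences are within $\eta$ in $\bar f$ are within $\delta_n+\eta$.*

Consider an ordinary step, and write $K=K_n$.

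* In $\mathbb K$, the sentence $S_{n+1}(j,g)$ has label sequence $(j,g+i)$, $0\le i<D_{n+1}K$.
* In $\mathcal F(\mathbb M)$, the string (3.4) has label sequence $\big(j,\ dK+((g+i)\bmod K)\big)$, $0\le i<q_nK$.

In both cases, changing $g$ shifts the sequence by fewer than $K$ places. Put $\eta_n=1/D_{n+1}$ for $\mathbb K$ and $\eta_n=1/q_n+1/l_n$ for $\mathcal F(\mathbb M)$, so that $\sum\eta_n<\infty$. Apply $(*)$, word by word in the circular case. This gives
$$
\delta_{n+1}\le\delta_n+\eta_n\qquad\text{at an ordinary step.}
$$

At a switch the same comparison applies with $j$ in the role of $g$, except that one label in every $K$ has been altered in each sequence. Moreover, changing $g$ alone changes only one segment in every $K$. Hence
$$
\Delta_{n+1}\le\delta_n+\eta_n+\frac2{K_n},\qquad \delta_{n+1}\le\frac1{K_n}\qquad\text{at a switch.}
$$
Following these inequalities from one switch to the next, we obtain
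$$
\Delta_{n_{s+1}}\le\frac1{\kappa_{s-1}}+\sum_{n\ge n_s}\eta_n+\frac2{\kappa_s}\longrightarrow0. \tag{4.1}
$$
An $(n+1)$-word is a concatenation of $n$-sentences, apart from any new spacers. So the $(n+1)$-words have diameter at most $\Delta_n+1/l_n$, and Lemma 1 applies. ∎

## 5. Separation

**Proposition 4.** *Let $x,y$ be $T$-words of different colours, either in $\mathbb M$, or in $\mathcal F(\mathbb K)$ with the spacers of all levels deleted. Then $\bar f(x,y)\ge1/2$.*

*Proof.* Let $H=|x|=|y|$, and fix a match between $x$ and $y$. For each $n<T$, formulas (3.1), (3.2) and (3.4) divide both strings into $n$-segments, $n$-sentences and $n$-words. Pieces of the same kind have the same length. Each position inherits a *level-$n$ colour* and *type* from its $n$-word (for $n\le T$), and a *level-$n$ label* from its $n$-segment (for $n<T$). Its level-$n$ type is also the type of that segment.

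**Step 1: accidental pairs.** Call a matched pair *accidental at level $n$* if its two positions have the same level-$n$ colour but different level-$n$ labels.

Let $Z$ be the length of an $n$-segment. Since the match is increasing, it joins at most $2H/Z$ pairs of segments. Take one such pair with different labels, and replace each symbol by its level-$n$ colour. The accidental pairs between these two segments then form a match as in Lemma 2, so there are at most $2Z/N_n$ of them. Thus at most $4H/N_n$ pairs are accidental at level $n$.

**Step 2: all other pairs are twisted.** Call a matched pair *$s$-twisted* if $I_s\subseteq[T]$ and, at every level of $I_s$, its labels agree and its types differ. We claim that a pair which is never accidental is $s$-twisted for some $s\ge1$.

Its colours agree at level $0$ and differ at level $T$. Let $n+1$ be the first level at which they differ. Then its labels agree at all levels up to and including $n$. Formula (3.3) shows the following whenever the labels agree at a level $i$.

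* If $i\to i+1$ is ordinary, the colours agree at level $i+1$. Also, the label determines $t+g$ modulo $K_i$, so the types agree at level $i+1$ if and only if they agree at level $i$.
* If $i\to i+1$ is a switch and the types agree at level $i$, then the colours agree at level $i+1$.

Therefore $n\to n+1$ is a switch, say $n=\max I_s$, and the types differ at level $n$. By the first point they differ throughout $I_s$. Since they agree at level $0$, we have $s\ge1$. This proves the claim.

**Step 3: there are few twisted pairs.** Fix $s\ge1$ with $I_s\subseteq[T]$, and put $K=\kappa_s$. In this step, discard from the match all pairs that are not $s$-twisted.

Let $n\to n+1$ be one of the $K^2$ ordinary steps in $I_s$. A *round* is a string of $K$ consecutive $n$-segments forming a word (3.2) or one period of (3.4). A *zone* is an $(n+1)$-sentence in the case of $\mathbb M$, and an $(n+1)$-word in the case of $\mathcal F(\mathbb K)$. Every zone has at least $D_{n+1}$ rounds, because $q_n\ge k_{n-1}\ge4D_{n-1}=D_{n+1}$. Call a round of $x$ *full* if each of its $K$ segments contains a matched position.

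*The partners of a full round cannot all lie in one zone of $y$.* Suppose they do. Let the round come from $w_{n+1}(j,g,d)$. Because the pairs are twisted, the zone has a type $g'\ne g$, and the $K$ distinct labels of the round form a subsequence of the label sequence of the zone.

* In $\mathbb M$, the round has the labels $(j,dK+i)$, $i\in[K]$, starting with $i=g$. A zone containing these labels has each of them once, starting with $i=g'$. The two orders differ, a contradiction.
* In $\mathcal F(\mathbb K)$, the round has the labels $(j,dK+g+i)$, $i\in[K]$. The zone has only $K$ different labels, of the form $(j',d'K+g'+i)$, $i\in[K]$. The two sets must coincide, so $dK+g=d'K+g'$. Hence $g=g'$, a contradiction.

So the partners of each full round straddle a boundary between zones. Since the match is increasing, each boundary is straddled by at most one round. There are therefore fewer full rounds than zones, and the full rounds cover at most $H/D_{n+1}$ positions.

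Let $Q$ be the set of matched positions of $x$ that lie in no full round, for any ordinary step in $I_s$. At each such step, *every* round of $x$ has a segment disjoint from $Q$. So if $\gamma_n$ is the largest density of $Q$ in an $n$-word of $x$, then $\gamma_{n+1}\le(1-1/K)\gamma_n$. After $K^2$ steps we get
$$|Q|\le(1-1/K)^{K^2}H\le e^{-K}H\le H/K.$$
Hence the number of $s$-twisted pairs is at most $H/\kappa_s+\sum_{n\in I_s}H/D_{n+1}$.

**Conclusion.** Adding these bounds, the original match has at most
$$
H\Big(\sum_{n\ge0}\frac4{N_n}+\sum_{s\ge1}\frac1{\kappa_s}+\sum_{n\ge0}\frac1{D_{n+1}}\Big)\le \frac{16+1+1}{64}\,H<\frac H2
$$
pairs. ∎

**Proof of parts (1) and (2) of the Theorem.** The LB assertions are Proposition 3. By Proposition 4 and Lemma 1, $\mathbb M$ is not LB.

The non-spacer symbols fill a proportion at least $\rho=\prod_n(1-1/l_n)>0$ of every circular word, and they can be matched only with non-spacers. So Proposition 4 shows that the $T$-words of $\mathcal F(\mathbb K)$ have diameter at least $\rho/2$ for every $T$. By Lemma 1, $\mathcal F(\mathbb K)$ is not LB. ∎

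## 6. Positive entropy

So far the multiples $m_n$ have been arbitrary. We now choose them, and form $\mathbb E$ by attaching a bit to each symbol of $\mathbb K$.

### Lifts

Define the *lifts* of the words, sentences and segments of $\mathbb K$ recursively.

* A letter $w$ has the two lifts $(w,0)$ and $(w,1)$.
* A lift of an $n$-sentence is any concatenation of lifts of its $n$-words.
* A lift of $P_n(\lambda,t)$ is any concatenation of lifts of its sentences in which all lifts of all the sentences $S_n(j,t)$, $j\in[N_n]$, occur equally often.
* A lift of an $(n+1)$-word is any concatenation of lifts of its segments.

Suppose that each $n$-word has $\exp(a_nh_n)$ lifts; initially $a_0=\log2$. An $n$-sentence has length $\ell_n=D_nh_n$ and has $B=\exp(a_n\ell_n)$ lifts. If $m_n=N_nBv$, then every $n$-segment has
$$
\left(\frac{(Bv)!}{(v!)^B}\right)^{N_n}
$$
lifts. This number is at most $B^{m_n}$, and by Stirling's formula it is $B^{m_n(1-o(1))}$ as $v\to\infty$. So all $(n+1)$-words have the same number $\exp(a_{n+1}h_{n+1})$ of lifts, where $a_{n+1}\le a_n$ and $a_{n+1}\to a_n$ as $v\to\infty$.

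Choose $v$ to be a multiple of $N_n^{|\Lambda_n|}$ so large that $\ell_n(a_n-a_{n+1})\le2^{-n-1}$. Since $\ell_n$ increases, the limit $a=\lim a_n$ satisfies
$$
0\le \ell_n(a_n-a)\le2^{-n}. \tag{6.1}
$$
In particular, $a\ge\log2-1/64>0$.

Let the $n$-words of $\mathbb E$ be all lifts of $n$-words of $\mathbb K$. This construction sequence is uniform by the definition of lifts. It is uniquely readable because that of $\mathbb K$ is. By Lemma 1(a), $\mathbb E$ has entropy $a>0$.

Erasing the bits maps the circular $T$-words of $\mathcal F(\mathbb E)$ onto those of $\mathcal F(\mathbb K)$ and does not increase $\bar f$. So the former also have diameter at least $\rho/2$, and $\mathcal F(\mathbb E)$ is not LB by Lemma 1.

### $\mathbb E$ is LB

Redefine the distance between two $n$-sentences, or two $n$-segments, of $\mathbb K$ as the least $\delta$ for which some bijection between their sets of lifts moves every lift by at most $\delta$ in $\bar f$. The proof of (4.1) remains valid for this distance, for two reasons.

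* For two segments with the same label, fix one bijection for each colour and apply it sentence by sentence. This preserves the equal-frequency condition, so the segments are within $\delta_n$.
* The set of lifts of an $(n+1)$-sentence is the product of the sets of lifts of its segments, and these sets all have the same size. So bijections for the matched segments (the identity for identical ones) extend to the whole sentence, by pairing the unmatched segments and their lifts arbitrarily.

Thus $\Delta_{n_s}\to0$ for the new distance.

Fix $r$ and $n$, and write $\ell=\ell_n$. By unique readability, a random point $x\in\mathbb E$ splits uniquely into lifted $n$-sentences $Y_i$, $i\in\mathbb Z$. Let $Y_0$ contain the coordinate $0$, at position $\theta\in[\ell]$. The process $(Y_i)$ is stationary and independent of $\theta$. By Abramov's formula it has entropy $\ell a$.

Let $X_i$ be the sentence of $\mathbb K$ underlying $Y_i$. The process $(X_i)$ has entropy zero, because $\mathbb K$ does. So $X_1,\dots,X_r$ are measurable with respect to
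$$\mathcal G=\sigma(\theta,\ Y_i:i\le0).$$

Given $\mathcal G$, the string $Y_1\cdots Y_r$ is therefore one of the $\exp(r\ell a_n)$ concatenations of lifts of $X_1,\dots,X_r$. Let $U$ be the uniform measure on these. The conditional entropy of $Y_1\cdots Y_r$ given $\mathcal G$ is $r\ell a$. So the expected Kullback–Leibler divergence of its conditional law from $U$ equals $r\ell(a_n-a)$, which is at most $r2^{-n}$ by (6.1). By Pinsker's and Jensen's inequalities, the expected total variation distance between the two measures is at most $\sqrt{r2^{-n}}$.

Let $\nu$ be the law of a concatenation of $r$ independent uniform lifts of one fixed $n$-sentence. The bijections above give $\bar f(U,\nu)\le\Delta_n$. Also, $x_1\cdots x_{r\ell}$ and $Y_1\cdots Y_r$ differ by a shift of fewer than $\ell$ places. Hence
$$
\mathbf E\,\bar f\big(\operatorname{Law}(x_1\cdots x_{r\ell}\mid\mathcal G),\ \nu\big)\le\frac1r+\sqrt{r2^{-n}}+\Delta_n .
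$$
The past $(x_i)_{i\le0}$ is $\mathcal G$-measurable and $\bar f(\cdot,\nu)$ is convex, so the same bound holds for the left side of (2.1). Taking $r$ large, and then $n=n_s$ large, shows that $\mathbb E$ is LB. This proves part (3) and completes the proof of the Theorem. ∎

**Remark (Kakutani equivalence).** As in [GK], it follows that neither $\mathcal F$ nor $\mathcal F^{-1}$ preserves Kakutani equivalence, even in zero entropy. Let $\mathbb L$ have two $n$-words $u,v$ at each level, with $(n+1)$-words $u^{k}v^{k}$ and $u^{k-1}vuv^{k-1}$, where $k=k_n/2$. This sequence is uniform. It is uniquely readable because both words begin with $uu$, end with $vv$, and avoid $vvuu$. The two words are within $2/k_n$ of each other, and so are their circular images. By Lemma 1, $\mathbb L$ and $\mathcal F(\mathbb L)$ are LB and have zero entropy. The aperiodic zero-entropy LB systems form one Kakutani class [Ka, ORW]. So $\mathbb K$ is equivalent to $\mathbb L$ while their images are inequivalent, and $\mathbb M$ is inequivalent to $\mathbb L$ while their images are equivalent.
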